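\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Gradient variational problems in $\R^2$\\ and their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kenyon and Prause that minimizers of
planar gradient variational problems are envelopes of $\kappa$-harmonically
moving planes. The $\kappa$-Laplace equation is the linearized Euler--Lagrange
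equation, and the three coefficients of the tangent plane solve it because
translates and dilates of a solution are solutions.
\end{abstract}

\section{Introduction}

Let $h$ be a real function on a planar domain $\Omega$ which minimizes
\begin{equation}\label{eq:problem}
\int_\Omega \sigma(\nabla h)\,dx\,dy
\end{equation}
among locally Lipschitz functions with the same boundary values and with
gradient in a closed, simply connected set $\N\subset\R^2$. On the interior
$\mathring\N$ the \emph{surface tension} $\sigma$ is taken to be smooth, with
positive definite Hessian matrix $H_\sigma$. Put
$\kappa=\sqrt{\det H_\sigma}$, and call a solution of
$\nabla\cdot\kappa\nabla w=0$ \emph{$\kappa$-harmonic}.

The tangent planes to the graph of $h$ have equations $x_3=sx+ty+c$, where
\[
s=h_x,\qquad t=h_y,\qquad c=h-xh_x-yh_y
\]
are evaluated at the point of tangency. Kenyon and Prause
\cite[Theorems 3.1 and 3.2]{KP} proved that, in the region where the gradient
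constraint is inactive, $s$, $t$ and $c$ are $\kappa$-harmonic functions of an
isothermal coordinate $z$ for the metric $H_\sigma$. The graph is thus an
envelope of $\kappa$-harmonically moving planes. This is the basis of the
tangent plane method for limit shapes, see \cite{KP3,Ku,Er}.

We reprove this result under the same hypotheses, in Theorems
\ref{thm:harmonic} and \ref{main} below. The idea is that $s$, $t$ and $c$ are
the rates at which $h$ changes when its graph is translated horizontally or
dilated. These motions preserve the Euler--Lagrange equation, so all three
functions solve its linearization. The Cayley--Hamilton identity for a
$2\times2$ matrix and a change of variables show that the linearization,
written in the coordinate $z$, is the equation $\nabla\cdot\kappa\nabla w=0$.

\paragraph{Earlier work.}
The proof in \cite{KP} derives from the Beltrami equation a system of relations
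between the $z$-derivatives of $(s,t)$ and those of the dual variables
$\nabla\sigma$. This system gives the result for $s$ and $t$, and also
Amp\`ere's complex form of the Euler--Lagrange equation. The intercept $c$
needs a separate argument: one passes to a Schr\"odinger equation, expands
$(\kappa^{1/2}c)_{z\bar z}$, and removes the term which survives the
cancellations by applying Amp\`ere's equation to the inverse of $z$, away from
critical points. Kuchumov \cite{Ku} gives an account for the dimer model, where
$\kappa$ is constant; he reads $s$ and $t$ off the spectral curve and again
differentiates $c$ twice. We know of no other proof. The one below uses no
Beltrami system, conjugate functions, Schr\"odinger equation or computation
with complex derivatives. A single argument covers all three functions, at all
points including the critical ones.

The ingredients are known in other contexts. Translations and dilations are the
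classical source of Jacobi fields on minimal surfaces; see Koiso and Palmer
\cite{KoP} for anisotropic energies. Our use of Cayley--Hamilton imitates the
textbook proof that the Gauss map of a minimal surface is conformal. The second
variation of \eqref{eq:problem} is read as a weighted Dirichlet energy in the
heuristic study of height fluctuations, see \cite{GBDJ} and
\cite[Lecture 12]{Go}. Finally, the Legendre and hodograph transformations have
long been used to linearize equations of this type, see
\cite[Chapter I, \S6]{CH} and \cite{Du}; Remark \ref{rmk:legendre} explains the
connection. What we add is the observation that the theorem of \cite{KP} is a
statement about Jacobi fields, and the proof that results.

\section{Intrinsic coordinate}

\paragraph{The liquid region.}
As in \cite{KO}, the \emph{liquid region} $\LL$ is the open set of points near
which $h$ is $C^1$ with gradient in $\mathring\N$. There $h$ is a weak solution
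of the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\dv\big(\nabla\sigma(\nabla h)\big)=0 .
\end{equation}
For smooth $\sigma$ with positive definite Hessian, $C^1$ weak solutions of
\eqref{eq:EL} are smooth \cite{Mo}. Like \cite{KP}, we use nothing about $h$
except that it is a smooth solution of \eqref{eq:EL} on $\LL$.

Write $H=H_\sigma(\nabla h)$ and let $M$ be the Hessian matrix of $h$. By the
chain rule, \eqref{eq:EL} says that
\begin{equation}\label{eq:trace}
\tr(HM)=0 .
\end{equation}

\paragraph{Isothermal coordinates.}
We identify a Riemannian metric on a planar open set with its matrix $G$. A
local coordinate with Jacobian matrix $B$ is \emph{isothermal} for $G$ if $G$
is a positive function times $B^TB$. Every smooth metric has such coordinates
near each point, and the orientation-preserving ones are the holomorphic charts
of a complex structure \cite{Ch}.

The \emph{intrinsic coordinate} $z$ of \cite{KP} is an orientation-reversing
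isothermal coordinate for the metric $H_\sigma$ on $\mathring\N$. Composing
with $\nabla h$, we regard $z$ and $\kappa$ as functions on $\LL$. We give
$\LL$ the complex structure of the metric $H^{-1}$. The next statement is
Amp\`ere's theorem \cite[Theorem 2.2]{KP} in geometric form.

\begin{proposition}\label{prop:conformal}
The function $z$ is holomorphic on $\LL$. Near any point where $M\ne0$, the
matrix $M$ is invertible and $z$ is a holomorphic chart.
\end{proposition}

\begin{proof}
By \eqref{eq:trace} and Cayley--Hamilton, $(HM)^2=-\det(HM)\,I$, that is,
\begin{equation}\label{eq:CH}
MHM=-\kappa^2(\det M)\,H^{-1}.
\end{equation}
The left side is the pullback of the metric $H_\sigma$ by the map $\nabla h$,
whose Jacobian matrix is $M=M^T$. Where $M\neq0$ it is positive semidefinite
and nonzero, so $\det M<0$. There $\nabla h$ is an orientation-reversing local
diffeomorphism, conformal from $H^{-1}$ to $H_\sigma$ by \eqref{eq:CH}, and its
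composition with $z$ is a holomorphic chart. Where $M=0$ we have $dz=0$, so the
Cauchy--Riemann equations hold there too.
\end{proof}

\begin{rmk}
In \cite{KP} the intrinsic complex structure on $\LL$ is specified by the
equation $f_x=\gamma f_y$, with $\gamma=-(\sigma_{st}+i\kappa)/\sigma_{ss}$.
It is the same as ours, since $\Im\gamma<0$ and the metric $H^{-1}$ is
\[
\kappa^{-2}\big(\sigma_{tt}\,dx^2-2\sigma_{st}\,dx\,dy+\sigma_{ss}\,dy^2\big)
=\kappa^{-2}\sigma_{ss}\,|\gamma\,dx+dy|^2 .
\]
\end{rmk}

\section{$\kappa$-harmonic functions}

A function $w$ on $\LL$ is \emph{$\kappa$-harmonic with respect to the
intrinsic coordinate} if $\nabla_\zeta\cdot\kappa\nabla_\zeta w=0$ in every
holomorphic chart $\zeta=u+iv$, where $\nabla_\zeta=(\partial_u,\partial_v)$.
By Proposition \ref{prop:conformal} this includes the chart $\zeta=z$ wherever
$dz\ne0$. We recall the standard rule for writing such an equation in the
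original variables.

\begin{lemma}\label{lem:change}
Let $A$ be a smooth field of symmetric positive definite $2\times2$ matrices
with $\det A=\kappa^2$, and let $\zeta$ be isothermal for $A^{-1}$. A smooth
function $w$ satisfies $\nabla_\zeta\cdot\kappa\nabla_\zeta w=0$ if and only if
$\dv(A\nabla w)=0$.
\end{lemma}

\begin{proof}
Let $B$ be the Jacobian matrix of $\zeta$. Since $A^{-1}$ is a multiple of
$B^TB$, the matrix $BAB^T$ is a positive multiple of $I$; comparing
determinants, $BAB^T=\kappa|\det B|\,I$. As $\nabla=B^T\nabla_\zeta$, every
test function $\varphi$ satisfies
\[
\int\nabla\varphi\cdot A\nabla w\;dx\,dy
=\int\kappa\,\nabla_\zeta\varphi\cdot\nabla_\zeta w\;du\,dv .
\]
The two equations therefore have the same weak form.
\end{proof}

Taking $A=H$, we see that the $\kappa$-harmonic functions on $\LL$ are exactly
the solutions of
\begin{equation}\label{eq:jacobi}
\dv(H\nabla w)=0 .
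\end{equation}

\paragraph{Slopes and intercept.}
Equation \eqref{eq:jacobi} is the linearization of \eqref{eq:EL} at $h$, so
every continuous symmetry of \eqref{eq:EL} provides a solution.

\begin{theorem}[Kenyon--Prause]\label{thm:harmonic}
Each of $s$, $t$ and $c$ is $\kappa$-harmonic with respect to the intrinsic
coordinate, throughout $\LL$.
\end{theorem}

\begin{proof}
Near a given point of $\LL$, and for small $\eps$, let $h^\eps$ be one of
\[
h(x+\eps,y),\qquad h(x,y+\eps),\qquad e^{\eps}h(e^{-\eps}x,e^{-\eps}y).
\]
In each case $\nabla h^\eps$ is $\nabla h$ precomposed with a translation or a
dilation of the plane, so $\dv\big(\nabla\sigma(\nabla h^\eps)\big)=0$.
Differentiating at $\eps=0$ gives \eqref{eq:jacobi} for
$w=\partial_\eps h^\eps|_{\eps=0}$. In the three cases $w$ is $s$, $t$ and
$h-xs-yt=c$.
\end{proof}

\paragraph{Envelopes.}
The envelope of a two-parameter family of planes with coefficients $s,t,c$ is
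found by solving
\begin{equation}\label{eq:envelope}
x_3=sx+ty+c,\qquad x\,ds+y\,dt+dc=0
\end{equation}
for $(x,y,x_3)$. For our tangent planes the point of tangency $(x,y,h)$ is a
solution, because $dh=s\,dx+t\,dy$ gives $dc=-x\,ds-y\,dt$. Where $M\ne0$ it is
the only one, since $ds$ and $dt$ are then independent by Proposition
\ref{prop:conformal}. The zeros of $M$ are the critical points of the
holomorphic function $z$. So on each component of $\LL$ either they are
isolated, and the graph is recovered there by continuity, or $h$ is affine and
the family is a single plane. With Theorem \ref{thm:harmonic} this proves the
main result.

\begin{theorem}[Kenyon--Prause]\label{main}
Over the liquid region, the graph of a minimizer of \eqref{eq:problem} is the
envelope of a family of planes $x_3=sx+ty+c$ in $\R^3$ whose coefficients are
$\kappa$-harmonic with respect to the intrinsic coordinate.
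\end{theorem}

\section{Consequences and examples}

Nothing in this section is needed for the proof above.

\paragraph{Trivial potential.}
Let $\psi=\kappa^{1/2}$. In the terminology of \cite{KP}, $\sigma$ has
\emph{trivial potential} when $\psi$ is harmonic in $z$. Since $z$ is
holomorphic, $\psi$ is then harmonic on $\LL$. The identity
$\nabla\cdot\psi^2\nabla w=\psi\Delta(\psi w)-\psi w\Delta\psi$, applied in a
holomorphic chart, recovers \cite[Theorem 4.1]{KP}.

\begin{corollary}
For a surface tension with trivial potential, $\psi s$, $\psi t$ and $\psi c$
are harmonic on $\LL$.
\end{corollary}

\paragraph{The Dirichlet energy.}
For $\sigma=\frac12(s^2+t^2)$ we have $H=I$ and $\kappa=1$, and we may take
$z=s-it$ and $\zeta=x+iy$. If $h=\Re f(\zeta)$ with $f$ holomorphic, then
$z=f'$ and $c=\Re(f-\zeta f')$. The choice $f=\zeta^3$ gives $z=3\zeta^2$ and
$c=-2\Re\zeta^3$. Here $c$ is two-valued in $z$ near the origin, which is why
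the theorem is stated on the Riemann surface $\LL$.

\paragraph{Minimal surfaces.}
For $\sigma=\sqrt{1+s^2+t^2}$ the metric $H^{-1}$ is
$\sigma\cdot(dx^2+dy^2+dh^2)$, so the complex structure on $\LL$ is the usual
one on the graph. Here $\psi=1/\sigma$, the unit normal is $\psi\cdot(-s,-t,1)$
and the support function is $\psi c$. The classical Jacobi fields of a minimal
surface are thus, up to sign, $\psi$ times the $\kappa$-harmonic functions
$s,t,1,c$.

\begin{rmk}\label{rmk:legendre}
Lemma \ref{lem:change} also applies on $\mathring\N$, with $\zeta=z$ and
$A=\kappa^2H_\sigma^{-1}$. The third derivatives of $\sigma$ cancel in
$\dv(A\nabla c)$, so a function $c(s,t)$ is $\kappa$-harmonic in $z$ exactly
when
\begin{equation}\label{eq:legendre}
\sigma_{tt}c_{ss}-2\sigma_{st}c_{st}+\sigma_{ss}c_{tt}=0 .
\end{equation}
This is the equation into which the Legendre transformation turns
\eqref{eq:EL} where $M$ is invertible, and it gives a local converse to Theorem
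\ref{main}. Let $c$ solve \eqref{eq:legendre} and have invertible Hessian
matrix $C$. The envelope \eqref{eq:envelope} is $(x,y)=-\nabla c$,
$h=sx+ty+c$. Locally it is a graph with $\nabla h=(s,t)$ and $M=-C^{-1}$. Then
$\tr(HM)$ is the left side of \eqref{eq:legendre} divided by $-\det C$, so $h$
solves \eqref{eq:EL}.
\end{rmk}

\end{document}
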